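\documentclass[11pt,letterpaper]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\ }

\begin{document}

\title{\bfseries Regularity and global attractors for a structurally damped wave equation on $\R^N$ with nonlinearity of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
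We study the equation $u_{tt}-\Delta u+(-\Delta)^\alpha u_t+u_t+u+g(u)=f(x)$ on $\R^N$, with $N\ge2$ and $\alpha\in(1/2,1)$. Its regularity and attractor theory has been confined to growth exponents below the energy-critical value $p_\alpha=\frac{N+4\alpha}{(N-4\alpha)^+}$. We remove the growth restriction by means of a weighted monotonicity formula. Let $g$ be dissipative, with $g'$ bounded below, and let $f\in L^2\cap L^q$ for some $q>N/2$, so that $f\in L^2$ suffices when $N\le3$. Then, with no upper bound on $g$: (i) every datum of finite energy has a global solution which is bounded for $t>0$, and this solution is unique for all sufficiently regular data and for a dense $G_\delta$ set of data in the energy space; (ii) these solutions have a compact global attractor $\cA_\alpha$ in the strong energy topology, which also attracts $u$ in $L^\infty$; (iii) $\cA_\alpha$ is upper semicontinuous in $\alpha$. For nonlinearities of power type we also prove uniqueness for all data of finite energy at the endpoint $p=p_\alpha$.
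\end{abstract}

\noindent\textbf{Keywords}: Structural damping; energy-supercritical nonlinearity; monotonicity formula; global attractor; upper semicontinuity.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification:} Primary: 35B41, 35B65; Secondary: 35B33, 35L71, 35R11.

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{align}
&u_{tt}-\Delta u+(-\Delta)^\alpha u_t+u_t+u+g(u)=f(x),\qquad x\in\R^N,\ t>0,\label{eq}\\
&(u,u_t)|_{t=0}=\xi_0=(u_0,u_1),\label{ic}
\end{align}
where $\alpha\in(1/2,1)$. The question is how fast $g$ may grow if the solutions are to be regular and to have a compact attractor. Two exponents occur in the literature for nonlinearities with $|g'(s)|\le C(1+|s|^{p-1})$:
\[
p^*=\frac{N+2}{(N-2)^+},\qquad p_\alpha=\frac{N+4\alpha}{(N-4\alpha)^+}.
\]

On bounded domains of $\R^3$, Kalantarov and Zelik \cite{KZ} discovered that damping of this kind allows one to pass $p^*$. They obtained uniqueness and attractors for $p<p_\alpha$, which covers all polynomial growth when $\alpha\ge3/4$; see the table in \cite{SZ2}. In general dimension the range $p<p_\alpha$ was reached, for Kirchhoff models, by Chueshov \cite{Ch} when $\alpha=1$ and by Yang, Ding and Li \cite{YDL} when $1/2<\alpha<1$. Savostianov and Zelik \cite{SZ} settled the endpoint $p=5$ for $\alpha=1/2$, $N=3$. For $\alpha=1$ there are also results in low dimensions that allow faster than polynomial growth \cite{Webb,Kh}; in these dimensions $H^{2}$ embeds in $L^\infty$.

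On $\R^N$, the closest work is that of Chen, Ding and Yang \cite{CDY}. For $p<p_\alpha$, $f\in L^2$ and $\inf g'>-1$ they proved that \eqref{eq}--\eqref{ic} is well posed and smoothing in the energy space, that it has a global attractor, and that the attractor is upper semicontinuous in $\alpha$. We know of no regularity or uniqueness theorem for large data when $1/2<\alpha<1$, $N>4\alpha$ and $p\ge p_\alpha$.

The reason for this barrier is scaling. The equation $u_{tt}+(-\Delta)^\alpha u_t+|u|^{p-1}u=0$ is invariant under $u\mapsto\lambda^{4\alpha/(p-1)}u(\lambda^{2\alpha}t,\lambda x)$, and its energy is invariant exactly when $p=p_\alpha$. For larger $p$ the energy gives no control of small scales. Moreover, the stability estimate on which \cite{CDY} rests is then false (Proposition \ref{P:sharp}).

We use a different quantity. Let $\Phi\ge0$ be convex and let $u$ solve the model equation $u_{tt}+(-\Delta)^\alpha u_t+\Phi'(u)=0$. Formally, one has the pointwise inequality
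\begin{equation}\label{model}
e_t+(-\Delta)^\alpha\Big(\frac12u_t^2+\Phi(u)\Big)\le0,\qquad e=\frac12u_t^2+\frac12\big(u_t+(-\Delta)^\alpha u\big)^2+2\Phi(u).
\end{equation}
Since $(-\Delta)^\alpha|x|^{-\beta}\ge0$ for $0<\beta<N-2\alpha$, the integrals $\int|x-x_0|^{-\beta}e\,dx$ decrease in time. If in addition $\beta>N-4\alpha$, they control $u$ in $L^\infty$. Such a $\beta$ exists for every $N\ge2$, whatever the growth of $\Phi$. In the full equation the term $-\Delta u$ destroys \eqref{model}, but we show that the weighted inequality survives. That term even supplies enough dissipation to let the weight concentrate as time advances, and this gives smoothing from data of finite energy.

Suppose that $g'$ is bounded below, that $g(s)s\ge-C_0s^2$ with $C_0<1$, and that $f\in L^2\cap L^q$ with $q>N/2$. With no upper bound on $g$ we prove the following.

(i) Every datum of finite energy has a global solution with $u(t)\in L^\infty\cap H^{1+\alpha}$ for $t>0$. The problem is globally well posed in a Banach space $\cV$ which contains the smooth data and which these solutions enter at once. Uniqueness holds on a dense $G_\delta$ subset of the energy space (Theorem \ref{T:wp}).

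(ii) There is a compact global attractor $\cA_\alpha$. It attracts all these solutions in the strong energy topology, and attracts $u$ in $L^\infty$, uniformly for bounded energy (Theorem \ref{T:att}).

(iii) The family $\cA_\alpha$ is upper semicontinuous, in the same topologies, at each $\alpha_0\in(1/2,1)$ (Theorem \ref{T:usc}).

For example, when $N=3$ and $\alpha=3/5$, the condition $p<9$ of \cite{CDY} disappears, and $g(u)=\sinh u$ or $g(u)=ue^{u^2}$ is allowed with any $f\in L^2$. When $g$ has polynomial growth we need less of $f$, so that our hypotheses include those of \cite{CDY} in every dimension $N\ge2$ (Remark \ref{R:ass}). For power-type $g$ we prove uniqueness for \emph{all} data of finite energy in the closed range $p\le p_\alpha$. Beyond $p_\alpha$ two questions remain open: whether every datum of finite energy has only one solution in our class, and whether there are weak solutions outside this class. Within the class, solutions can branch only at $t=0$.

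Several ingredients are borrowed. The unweighted multipliers $(-\Delta)^{1/2}u$ and $u_t-\Delta u$ appear in \cite{SZ} and \cite{KZ2}. Applying a Newtonian potential to an inequality of the form \eqref{model} is a device from reaction--diffusion systems with control of mass \cite{CGV,FMT}, and weights that concentrate in time are familiar from Struwe's monotonicity formula \cite{Str}. The estimate for differences in a weak norm comes from \cite{KZ,CDY}, and the tail estimate follows \cite{Wang,CDY}. To our knowledge the weighted inequality \eqref{mono} for damped waves is new.

Section \ref{S2} contains the monotonicity formula, existence, regularity and uniqueness. The attractor is constructed in Section \ref{S3}, and its dependence on $\alpha$ is treated in Section \ref{S4}.

\section{Well-posedness}\label{S2}

Function spaces and integrals are over $\R^N$ unless otherwise indicated, and $B_R$ is the ball of radius $R$ about the origin. We write $\|\cdot\|_r$ for the $L^r$ norm, $\|\cdot\|=\|\cdot\|_2$, and $(\cdot,\cdot)$ for the $L^2$ pairing and its extensions by duality. Put
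\[
a=2\alpha,\qquad \sigma=2-2\alpha,\qquad \Lambda=(-\Delta)^{1/2},\qquad L=I+\Lambda^a,\qquad A=I-\Delta .
\]
Thus $0<\sigma<1<a<2$, and \eqref{eq} reads $u_{tt}+Lu_t+Au+g(u)=f$. We use $\|\varphi\|_{H^s}=\|A^{s/2}\varphi\|$ and
\[
\xi_u=(u,u_t),\qquad \cH_s=H^{1+s}\times H^s\quad(s\ge0),\qquad \cH_{-\alpha}=H^\alpha\times H^{-\alpha}.
\]

For $0<s<2$ let $k_s(x)=c_{N,s}|x|^{-N-s}$ be the kernel of $\Lambda^s$, and set
\[
\Lambda^s_\eps\varphi(x)=\int_{|x-y|>\eps}(\varphi(x)-\varphi(y))k_s(x-y)\,dy .
\]
The symbol of $\Lambda^s_\eps$ is bounded and nonnegative, and increases to $|\zeta|^s$ as $\eps\downarrow0$. We have $\Lambda_\eps^s\varphi\to\Lambda^s\varphi$ in $L^2$ if $\varphi\in H^s$, and uniformly if $\varphi\in C_b^2$. The first lemma is an integrated form of the C\'ordoba--C\'ordoba inequality \cite{CC}.

\begin{lem}\label{L:cc}
Let $0<s<2$, $0\le W\in C_b^2$ and $\varphi\in H^s$. Let $\Phi\in C^1(\R)$ be convex, with $\Phi(0)=\Phi'(0)=0$ and $\Phi'$ globally Lipschitz. Then
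\[
\int W\Phi'(\varphi)\Lambda^s\varphi\ge\int\Phi(\varphi)\Lambda^sW,\qquad
\int W\varphi\Lambda^s\varphi=\frac12\int\varphi^2\Lambda^sW+\frac12\Gamma_s(\varphi),
\]
where $\Gamma_s(\varphi)=\iint W(x)(\varphi(x)-\varphi(y))^2k_s(x-y)\,dx\,dy$.
\end{lem}

\begin{proof}
Convexity gives $\Phi'(\varphi)\Lambda_\eps^s\varphi\ge\Lambda^s_\eps\Phi(\varphi)$ pointwise. If $\Phi(\varphi)=\varphi^2/2$, the two sides differ by $\frac12\int_{|x-y|>\eps}(\varphi(x)-\varphi(y))^2k_s(x-y)\,dy$. Since $\Phi(\varphi)\in L^1$, we may multiply by $W$, integrate, transfer $\Lambda^s_\eps$ to $W$ and let $\eps\to0$.
\end{proof}

\begin{lem}\label{L:weight}
Let $0<\beta<N-a$, $r>0$, $x_0\in\R^N$, and put
\[
\rho(x)=(r^2+|x-x_0|^2)^{1/2},\qquad W=\rho^{-\beta}.
\]
There are constants $c,C>0$, independent of $r$ and $x_0$, such that
\begin{gather}
\Lambda^sW\ge c\rho^{-s}W\quad\text{for }s=a\text{ and }s=\sigma,\label{W1}\\
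\int|W(x)-W(y)|k_\sigma(x-y)\,dy\le C\rho(x)^{-\sigma}W(x).\label{W2}
\end{gather}
\end{lem}

\begin{proof}
By scaling and translation take $r=1$ and $x_0=0$. Euler's beta integral gives
\[
W(x)=c'\int_0^1\lambda^{\frac\beta2-1}(1-\lambda)^{\frac{N-s-\beta}2-1}(1+\lambda|x|^2)^{-\frac{N-s}2}\,d\lambda,\qquad c'>0.
\]
We use the classical identity $\Lambda^s(1+|x|^2)^{-(N-s)/2}=c''(1+|x|^2)^{-(N+s)/2}$ with $c''>0$, which is the Euler--Lagrange equation of the Sobolev extremals \cite{Lieb}. The functions $(1+\lambda|x|^2)^{-(N-s)/2}$, $0<\lambda<1$, are bounded in $C^2_b$, so $\Lambda^s$ may be applied under the integral:
\[
\Lambda^sW(x)=c'c''\int_0^1\lambda^{\frac{\beta+s}2-1}(1-\lambda)^{\frac{N-s-\beta}2-1}(1+\lambda|x|^2)^{-\frac{N+s}2}\,d\lambda .
\]
The interval $0<\lambda<\frac12\rho^{-2}$ contributes at least $c\rho^{-\beta-s}$. This proves \eqref{W1}.

Write $\rho=\rho(x)$. If $|x-y|\le\rho/2$, then $|W(x)-W(y)|\le C\rho^{-\beta-1}|x-y|$. Since $\sigma<1$, this region contributes at most $C\rho^{-\beta-\sigma}$ to \eqref{W2}. If $|x-y|>\rho/2$, use $|W(x)-W(y)|\le W(x)+|y|^{-\beta}\mathbf 1_{|y|\le\rho}$. This region contributes at most
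$C\rho^{-\beta-\sigma}+C\rho^{-N-\sigma}\int_{B_\rho}|y|^{-\beta}dy\le C\rho^{-\beta-\sigma}$.
\end{proof}

The next lemma is a linear version of the stability argument of \cite{KZ,CDY}.

\begin{lem}\label{L:lin}
Let $J$ be a compact interval, and let $\xi_z\in L^\infty(J;H^a\times L^2)\cap C(J;\cH_{-\alpha})$ solve $z_{tt}+Lz_t+Az+Vz=0$. Suppose that $V\ge-\ell$ for some $\ell\ge0$, and that
\begin{equation}\label{form}
\int|V(t)|\varphi^2\le\frac14\|L\varphi\|^2+K\|\varphi\|^2\qquad(\varphi\in H^a,\ t\in J).
\end{equation}
Then
\[
Q=\frac12\|L^{-1/2}z_t\|^2+\frac12(Az,L^{-1}z)+\frac12(z,z_t)+\frac14\|L^{1/2}z\|^2
\]
is equivalent to $\|\xi_z\|^2_{\cH_{-\alpha}}$, is absolutely continuous, and satisfies
\begin{equation}\label{Qineq}
Q'+\frac14\big(\|z\|_{H^1}^2+\|z_t\|^2\big)\le\ell\|z\|^2+K\|L^{-1}z_t\|^2\le C(\ell+K)Q.
\end{equation}
\end{lem}

\begin{proof}
The equivalence follows from $|(z,z_t)|\le\|L^{1/2}z\|\|L^{-1/2}z_t\|$ and $1-\alpha<\alpha$. By \eqref{form}, every term of the equation lies in $L^\infty(J;H^{-a})$. We may therefore pair it with $L^{-1}z_t+z/2\in L^\infty(J;H^a)$, the product rules being justified by mollification in time. This gives
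\[
Q'+\frac12\|z_t\|^2+\frac12\|z\|^2_{H^1}+\frac12\int Vz^2=-\int VzL^{-1}z_t\le\frac14\int|V|z^2+\int|V||L^{-1}z_t|^2 .
\]
Now apply \eqref{form} to $L^{-1}z_t$ and use $\frac12V-\frac14|V|\ge-\ell$.
\end{proof}

\begin{ass}\label{A}
Let $N\ge2$ and $\alpha\in(1/2,1)$.

(i) $g\in C^1(\R)$, $g(0)=0$, and for some $\ell\ge0$ and $0\le C_0<1$,
\[
g'(s)\ge-\ell,\qquad g(s)s\ge-C_0s^2\qquad(s\in\R).
\]

(ii) $f\in L^2\cap L^q$, where $2\le q<\infty$, $1<p\le\infty$ and
\begin{equation}\label{pq}
\frac Nq<2+\frac{4\alpha}{p-1}.
\end{equation}
If $p<\infty$, then $|g'(s)|\le C(1+|s|^{p-1})$. If $p=\infty$, \emph{no upper bound is imposed on $g$}, and \eqref{pq} means $q>N/2$.
\end{ass}

\begin{rmk}\label{R:ass}
Suppose that $f$ is only in $L^2$. Then \eqref{pq} allows $p=\infty$ for $N\le3$, every finite $p$ for $N=4$, and $p<1+\frac{8\alpha}{N-4}$ for $N\ge5$. Since $p_\alpha=1+\frac{8\alpha}{(N-4\alpha)^+}$, every finite $p\le p_\alpha$ is allowed. In particular the hypotheses of \cite{CDY} imply Assumption \ref{A}, with $\ell=C_0$. For $N\ge4$ the condition $q>N/2$ cannot be relaxed if the solutions are to be bounded, as the equilibrium $A^{-1}f$ for $g=0$ shows.
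\end{rmk}

Define
\[
G(s)=\int_0^sg,\qquad h(s)=g(s)+(\ell+1)s,\qquad\Phi(s)=\int_0^sh,\qquad\Psi(s)=\max_{|s'|\le|s|}|g'(s')|.
\]
Then $h'\ge1$, so $\Phi$ is convex. With $c_0=\frac{1-C_0}{1-C_0+\ell}$ we have
\begin{equation}\label{elem}
\tfrac12s^2\le\Phi(s)\le h(s)s,\qquad c_0\Phi(s)\le\tfrac12s^2+G(s)\le\Phi(s),\qquad s^2+g(s)s\ge c_0h(s)s.
\end{equation}
The energy space and the energy are
\[
\cH=\{(u,v)\in H^1\times L^2:\ \Phi(u)\in L^1\},\qquad \cE(u,v)=\frac12\|v\|^2+\frac12\|\nabla u\|^2+\int\Phi(u).
\]
The space $\cH$ is complete for the metric
\[
d\big((u,v),(\tilde u,\tilde v)\big)=\|u-\tilde u\|_{H^1}+\|v-\tilde v\|+\|\Phi(u)-\Phi(\tilde u)\|_1 .
\]
Under the hypotheses of \cite{CDY} it is $(H^1\cap L^{p+1})\times L^2$ with its norm topology.

By \eqref{pq} we can fix $\nu$ and $\beta$ such that
\begin{equation}\label{nu}
\max\Big\{\alpha,\ \frac Nq-\sigma\Big\}<\nu<\min\Big\{\frac N2,\ a+\frac{2a}{p-1}\Big\},\qquad\beta=N-2\nu .
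\end{equation}
Then $0<\beta<N-a$ and $\beta-2\sigma<N-2N/q$. Put
\[
\omega_{x_0}(x)=1+|x-x_0|^{-\beta},\qquad[\varphi]^2=\sup_{x_0\in\R^N}\int\omega_{x_0}\varphi^2 .
\]
Let $\cV$ be the Banach space of pairs $(u,v)\in H^a\times L^2$ for which
\[
\|(u,v)\|_\cV=[u]+[\Lambda^au]+[v]<\infty .
\]
Since $[\varphi]\le C(\|\varphi\|+\|\varphi\|_\infty)$, it contains $H^m\times H^m$ for large $m$. Below, $L^{p+1}$ means $L^\infty$ when $p=\infty$.

\begin{lem}\label{L:V}
(i) There is $\theta\in[0,a)$ such that $[u]+[\Lambda^au]\le M$ implies
\begin{equation}\label{sub}
\|u\|_{p+1}\le CM,\qquad\sup_{x_0}\int\omega_{x_0}\Phi(u)\le C(M),\qquad\int\Psi(u)\varphi^2\le C(M)\|\varphi\|^2_{H^\theta}.
\end{equation}
In particular $\cV\subset\cH$.

(ii) If a sequence is bounded in $\cV\cap\cH_\alpha$ and converges in $L^2\times L^2$, then it converges in $\cH$ and in $\cH_s$ for $0\le s<\alpha$, and its first components converge in $L^{p+1}$.
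\end{lem}

\begin{proof}
(i) Let $u=\sum_{j\ge0}\Delta_ju$ be an inhomogeneous Littlewood--Paley decomposition. For $j\ge1$ we have $\Delta_ju=2^{-ja}\chi_j*\Lambda^au$, where $\chi_j=2^{jN}\chi(2^j\cdot)$ and $\chi$ is a Schwartz function. The block $\Delta_0u$ is the convolution of $u$ with a Schwartz function. The norm $[\,\cdot\,]$ is translation invariant, and $\int|x|^\beta\chi_j^2=C2^{2j\nu}$. The Minkowski and Cauchy--Schwarz inequalities therefore give
\begin{equation}\label{LP1}
[\Delta_ju]\le CM2^{-ja},\qquad\|\Delta_ju\|_\infty\le CM2^{j(\nu-a)}.
\end{equation}
If $p=\infty$, then $\nu<a$. Hence $\|u\|_\infty\le CM$, and \eqref{sub} holds with $\theta=0$.

If $p<\infty$, then \eqref{LP1} gives
\begin{equation}\label{LP2}
\int\omega_{x_0}|\Delta_ju|^{p+1}\le CM^{p+1}2^{j((\nu-a)(p-1)-2a)}.
\end{equation}
The exponent is negative by \eqref{nu}, so $\int\omega_{x_0}|u|^{p+1}\le CM^{p+1}$. This proves the first two bounds. For the third, write $\Delta_j\varphi=\tilde\chi_j*\Delta_j\varphi$, where $\tilde\chi_j=2^{jN}\tilde\chi(2^j\cdot)$ and $\tilde\chi$ is an even Schwartz function. Then $|\Delta_j\varphi|^2\le C|\tilde\chi_j|*|\Delta_j\varphi|^2$ and $|\tilde\chi_j(x)|\le C2^{2j\nu}|x|^{-\beta}$. By Fubini's theorem and H\"older's inequality,
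\[
\int|u|^{p-1}|\Delta_j\varphi|^2\le C\big\||\tilde\chi_j|*|u|^{p+1}\big\|_\infty^{\frac{p-1}{p+1}}\|\Delta_j\varphi\|^2\le C(M)2^{2j\nu\frac{p-1}{p+1}}\|\Delta_j\varphi\|^2 .
\]
By \eqref{nu} we can choose $\theta$ with $\nu\frac{p-1}{p+1}<\theta<a$. Taking square roots and summing over $j$ completes the proof of \eqref{sub}.

(ii) The limit obeys the same bounds, and convergence in $\cH_s$ follows by interpolation. Since $|h(s)|\le(\Psi(s)+\ell+1)|s|$, any two functions $u,\tilde u$ as in (i) satisfy
\begin{equation}\label{PhiLip}
\|\Phi(u)-\Phi(\tilde u)\|_1\le\int\big(|h(u)|+|h(\tilde u)|\big)|u-\tilde u|\le C(M)\|u-\tilde u\|_{H^\theta}.
\end{equation}
As $\theta<a<1+\alpha$, this gives convergence in $\cH$. Finally, each dyadic block converges in $L^{p+1}$ by Bernstein's inequality, and the blocks are uniformly summable by \eqref{LP1} or \eqref{LP2}.
\end{proof}

\begin{defn}
A \emph{regular solution} of \eqref{eq}--\eqref{ic} is a function $u$ such that $\xi_u\in C([0,\infty);\cH)$, $\xi_u(0)=\xi_0$, $\xi_u$ is bounded in $\cV$ on compact subsets of $(0,\infty)$, and \eqref{eq} holds in distributions for $t>0$.
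\end{defn}

Step 6 below shows that this class does not depend on the choice of $\nu$.

\begin{theorem}\label{T:wp}
Under Assumption \ref{A}, problem \eqref{eq}--\eqref{ic} has a regular solution for every $\xi_0\in\cH$. Let $R_0\ge0$ and $E_0=R_0+\|f\|^2+\|f\|_q^2$. All regular solutions $u,\tilde u$ with initial energy $\cE\le R_0$ satisfy (i)--(iii).

\noindent(i) (Dissipativity) For some $\kappa>0$,
\begin{equation}\label{diss}
\cE(\xi_u(t))\le CR_0e^{-\kappa t}+C\|f\|^2,\qquad\int_0^\infty\|u_t\|^2_{H^\alpha}\,dt\le CE_0 .
\end{equation}

\noindent(ii) (Smoothing) For $t>0$,
\begin{equation}\label{smooth}
\|u(t)\|_{p+1}^2+\|\xi_u(t)\|_\cV^2\le C\big(1+t^{-(2+\beta)/\sigma}\big)E_0 .
\end{equation}
The constants in \eqref{diss} and \eqref{smooth} depend only on $N,\alpha,p,q,\nu,\ell,C_0$. Moreover, for $t\ge\tau>0$,
\begin{equation}\label{high}
\|\xi_u(t)\|^2_{\cH_\alpha}+\|u_{tt}\|^2_{L^\infty(\tau,\infty;H^{-\alpha})}+\int_t^{t+1}\big(\|u\|_{H^2}^2+\|u_t\|^2_{H^1}+\|u_{tt}\|^2\big)\le C(\tau,R_0).
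\end{equation}

\noindent(iii) (Stability) For $t\ge\tau>0$, with $K=K(\tau,R_0)$,
\begin{equation}\label{stab}
\|\xi_u(t)-\xi_{\tilde u}(t)\|_{\cH_{-\alpha}}\le Ce^{K(t-\tau)}\|\xi_u(\tau)-\xi_{\tilde u}(\tau)\|_{\cH_{-\alpha}}.
\end{equation}

\noindent(iv) (Uniqueness) The set $\cU$ of data with exactly one regular solution contains $\cV$ and is a dense $G_\delta$ subset of $\cH$. For data with $\|\xi_0\|_\cV\le M$,
\begin{equation}\label{Vbd}
\sup_{t\ge0}\|\xi_u(t)\|_\cV\le C(M),
\end{equation}
and \eqref{stab} holds with $\tau=0$ and $K=K(M)$.

\noindent(v) (The critical exponent) Suppose that $p$ is finite, that $p\le p_\alpha$, and that either $p\le p^*$ or $\Phi(s)\ge c|s|^{p+1}$ for some $c>0$. Then $\cU=\cH$.
\end{theorem}

\begin{proof}
\textit{Step 1. Approximation and energy estimates.}
Let $g_n(s)=g(\max\{-n,\min\{s,n\}\})$, and form $G_n,h_n,\Phi_n,\cE_n$ from $g_n$ as above. The function $g_n$ is globally Lipschitz, $g_n'\ge-\ell$ a.e., and $g_n(s)s\ge-C_0s^2$. Thus \eqref{elem} holds for $g_n$. Also
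\begin{equation}\label{gn}
|g_n(s)-g_n(s')|\le(\Psi(s)+\Psi(s'))|s-s'|,\qquad|h_n|\le(\ell+1)|h|,\qquad\Phi_n\le(\ell+1)\Phi .
\end{equation}
Let $\xi_0^n=(u_0^n,u_1^n)=\eta_n*\xi_0$, where $\eta_n$ is a standard mollifier. Jensen's inequality gives $\Phi(u_0^n)\le\eta_n*\Phi(u_0)$. By the generalized dominated convergence theorem, both $\Phi(u_0^n)$ and $\Phi_n(u_0^n)$ tend to $\Phi(u_0)$ in $L^1$. Hence $\cV$ is dense in $\cH$, and $\cE_n(\xi_0^n)\to\cE(\xi_0)$. Note also that $\cE_n(\xi_0^n)\le(\ell+1)R_0$, and that $\|\xi_0^n\|_\cV\le\|\xi_0\|_\cV$ if $\xi_0\in\cV$.

For data in $\cH_\alpha$ and $F\in L^2(0,T;L^2)$, the solution of the linear equation $u_{tt}+Lu_t+Au=F$ satisfies
\begin{equation}\label{strong}
\xi_u\in C([0,T];\cH_\alpha),\qquad(u,u_t,u_{tt})\in L^2(0,T;H^2\times H^a\times L^2),
\end{equation}
with the corresponding linear estimate. To see this, use the multipliers $Lu_t$ and $Au$ at each frequency, noting that $\|A^{1/2}u_t\|\le C\|Lu_t\|$. Picard iteration then gives a global solution $u^n$, in the class \eqref{strong}, of the problem with nonlinearity $g_n$ and data $\xi^n_0$. Until the end of Step 4 we write $u$ for $u^n$. All constants are independent of $n$.

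The multiplier $u_t+\eps u$ gives
\[
Y'+\|L^{1/2}u_t\|^2-\eps\|u_t\|^2+\eps\|u\|_{H^1}^2+\eps(g_n(u),u)=(f,u_t+\eps u),
\]
where
\[
Y=\frac12\|u_t\|^2+\frac12\|u\|^2_{H^1}+\int G_n(u)+\eps(u,u_t)+\frac\eps2\|L^{1/2}u\|^2 .
\]
For a small fixed $\eps$, \eqref{elem} shows that $Y$ is equivalent to $\cE_n(\xi_u)$ and that $Y'+\kappa Y+\kappa\int h_n(u)u\le C\|f\|^2$. The multiplier $u_t$ gives
\[
\frac d{dt}\Big(\cE_n(\xi_u)-\frac\ell2\|u\|^2-(f,u)\Big)+\|L^{1/2}u_t\|^2=0 .
\]
These relations yield \eqref{diss} for $\cE_n$, the bound $\int_0^1\!\int h_n(u)u\le CE_0$, and
\begin{equation}\label{E0}
\cE_n(\xi_u(t))\le\cE_n(\xi_u(0))+CE_0t .
\end{equation}
Following Strauss \cite{St}, we use $|h_n(u)|\le(\ell+1)\max_{|s|\le\lambda}|h(s)|+\lambda^{-1}h_n(u)u$ for $\lambda>0$. The equation then gives, for $\varphi\in C_c^\infty$ and $0\le t\le1$,
\begin{equation}\label{weak0}
|(u_t(t)-u_t(0),\varphi)|\le C(\varphi,R_0)\inf_{\lambda>0}\Big(t+t\max_{|s|\le\lambda}|h(s)|+\lambda^{-1}\Big).
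\end{equation}
The right side tends to $0$ as $t\to0$.

\step{Step 2. The monotonicity formula.}
Set
\[
v=u_t,\qquad w=u_t+\Lambda^au,\qquad e=\tfrac12(v^2+w^2)+2\Phi_n(u),\qquad F=f-v+\ell u .
\]
Since $-\Delta u=\Lambda^\sigma(w-v)$, the equation can be written in either of the forms
\[
v_t+\Lambda^av+\Lambda^\sigma(w-v)+h_n(u)=F,\qquad w_t+\Lambda^\sigma(w-v)+h_n(u)=F.
\]
By \eqref{strong}, $e\in W^{1,1}(0,T;L^1)$, and $v(t)\in H^a$, $w(t)\in H^\sigma$ for a.e.\ $t$. Multiply the first form by $v$ and the second by $w$, and use $\partial_t\Phi_n(u)=h_n(u)v$. We obtain
\begin{equation}\label{et}
e_t=-v\Lambda^av-h_n(u)\Lambda^au-w\Lambda^\sigma w-(v\Lambda^\sigma w-w\Lambda^\sigma v)+v\Lambda^\sigma v+(v+w)F .
\end{equation}
We integrate this identity against the weight $W=\rho^{-\beta}$ of Lemma \ref{L:weight}. For the first three terms, Lemma \ref{L:cc} and \eqref{W1} give
\begin{align}
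\int W\big(v\Lambda^av+h_n(u)\Lambda^au+w\Lambda^\sigma w\big)
&\ge c\int\rho^{-a}W\big(v^2+\Phi_n(u)\big)\notag\\
&\quad+c\int\rho^{-\sigma}Ww^2+\frac12\Gamma_a(v).\label{good}
\end{align}
For the fourth term, replace $\Lambda^\sigma$ by $\Lambda^\sigma_\eps$, symmetrize in $x$ and $y$, and let $\eps\to0$. By \eqref{W2} and Young's inequality the resulting double integral converges absolutely, and
\begin{align}
\Big|\int W(v\Lambda^\sigma w-w\Lambda^\sigma v)\Big|&=\Big|\iint(W(x)-W(y))w(x)v(y)k_\sigma(x-y)\,dx\,dy\Big|\notag\\
&\le\frac c2\int\rho^{-\sigma}Ww^2+C\int\rho^{-\sigma}Wv^2 .\label{cross}
\end{align}
For the fifth term, choose $\delta_0>0$ such that $k_\sigma\le k_a$ on $B_{\delta_0}$. The part of $\Gamma_\sigma(v)$ with $|x-y|<\delta_0$ is at most $\Gamma_a(v)$. On the remaining part we use
\[
W(x)(v(x)-v(y))^2\le2W(x)v(x)^2+2W(y)v(y)^2+2|W(x)-W(y)|v(y)^2 .
\]
Estimate \eqref{W2} controls the last summand, and it also gives $\Lambda^\sigma W\le C\rho^{-\sigma}W$. Hence, by Lemma \ref{L:cc},
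\begin{equation}\label{bad}
\int Wv\Lambda^\sigma v\le\frac12\Gamma_a(v)+C\int(1+\rho^{-\sigma})Wv^2 .
\end{equation}
Finally, since $u^2\le e$, for every $\eps>0$ we have
\begin{equation}\label{force}
|(v+w)F|\le Ce+\eps(1+\rho^{-\sigma})e+C_\eps\min\{1,\rho\}^\sigma f^2 .
\end{equation}
The terms $\frac12\Gamma_a(v)$ in \eqref{good} and \eqref{bad} cancel. Since $\sigma<a$, for each $C_1$ there is $C_2$ such that $C_1\rho^{-\sigma}\le c\rho^{-a}+C_2$ for all $\rho>0$. Thus \eqref{et}--\eqref{force}, with $\eps$ small, give
\begin{equation}\label{diffineq}
\int We_t\le-c_1\int\rho^{-\sigma}We+C\int We+C\int\min\{1,\rho\}^\sigma Wf^2,
\end{equation}
where $c_1>0$ and $C$ do not depend on $r$ or $x_0$.

Now let $0\le t_0<t_1\le t_0+1$ and $0<\delta<1$, and let the radius depend on $t\in[t_0,t_1]$:
\[
r(t)=\big(\delta+\mu(t_1-t)\big)^{1/\sigma},\qquad\mu=\min\{1,c_1\sigma/\beta\}.
\]
Then $W_t=\frac{\beta\mu}\sigma r^{2-\sigma}\rho^{-2}W\le c_1\rho^{-\sigma}W$, and \eqref{diffineq} yields
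\begin{equation}\label{diffineq2}
\frac d{dt}\int We\le C\int We+C\int\min\{1,\rho\}^\sigma Wf^2 .
\end{equation}
To estimate the last term, take $\gamma=0$ if $q=2$, and $(\beta-2\sigma)^+<\gamma<N-2N/q$ if $q>2$. In both cases $\gamma>\beta-2\sigma$, and
$\int_{|x-x_0|\le1}|x-x_0|^{-\gamma}f^2\le C\|f\|_q^2$.
For $|x-x_0|\ge1$ we have $W\le1$. For $|x-x_0|\le1$ we have $\rho\le C$, and so
\[
\min\{1,\rho\}^\sigma W\le\rho^{\sigma-\beta}\le C|x-x_0|^{-\gamma}(t_1-t)^{-(\beta-\sigma-\gamma)^+/\sigma}.
\]
The last factor is integrable in $t$, because $\beta-\sigma-\gamma<\sigma$. Apply Gronwall's lemma to \eqref{diffineq2} and let $\delta\to0$. For every $x_0$ we obtain
\begin{equation}\label{mono}
\int\frac{e(t_1)}{|x-x_0|^{\beta}}\le C\int\min\big\{|x-x_0|^{-\beta},(t_1-t_0)^{-\beta/\sigma}\big\}\,e(t_0)+C\big(\|f\|^2+\|f\|_q^2\big).
\end{equation}

\step{Step 3. Smoothing into $\cV$.}
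Integrate \eqref{et} without a weight. The fourth term vanishes, $(h_n(u),\Lambda^au)\ge0$ by Lemma \ref{L:cc}, and $|\zeta|^\sigma\le1+|\zeta|^a$. Therefore
\begin{equation}\label{unw}
\frac d{dt}\int e+\|\Lambda^{\sigma/2}w\|^2\le C\int e+C\|f\|^2 .
\end{equation}
By Step 1, $\int e\le\frac12\|w\|^2+CE_0$ and $\|w\|^2_{H^{-1}}\le CE_0$ at all times. Put $m=1+2/\sigma$. Given $C_1$, there is $C_2$ such that
\[
C_1t^{m-1}\le t^m|\zeta|^\sigma+C_2(1+|\zeta|^2)^{-1}\qquad(0<t\le1,\ \zeta\in\R^N),
\]
as one sees by separating the cases $t|\zeta|^\sigma\ge C_1$ and $t|\zeta|^\sigma<C_1$. Multiplying \eqref{unw} by $t^m$ and using Plancherel's theorem, we find $\frac d{dt}(t^m\int e)\le CE_0$ on $(0,1]$. The same argument applies from any initial time, so
\[
\int e(t)\le C(1+t^{-2/\sigma})E_0\qquad(t>0).
\]
Now $\|\xi_u\|^2_\cV\le C\sup_{x_0}\int\omega_{x_0}e$. Hence \eqref{mono}, with $t_1=t$ and $t_0=\max\{t/2,t-1\}$, together with \eqref{sub}, proves \eqref{smooth}.

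If $\|\xi_0\|_\cV\le M$, then $\sup_{x_0}\int\omega_{x_0}e(0)\le C(M)$ by \eqref{sub} and \eqref{gn}. In this case \eqref{unw} and \eqref{mono} with $t_0=0$ bound $\|\xi_u\|_\cV$ on $[0,1]$. Together with \eqref{smooth} this proves \eqref{Vbd}.

\step{Step 4. Higher regularity.}
In this step constants may depend on $\tau$ and $R_0$. For $t\ge\tau/4$, estimates \eqref{smooth}, \eqref{sub} and \eqref{gn} bound $g_n(u)$ in $H^{-a}$. By the equation they also bound $u_{tt}$ in $H^{-a}$. So for $b>0$ the quotient $z=(u(\cdot+b)-u)/b$ satisfies $\|z\|+\|z_t\|_{H^{-a}}\le C$.

The function $z$ solves the equation of Lemma \ref{L:lin} with $V\ge-\ell$ and $|V|\le\Psi(u(\cdot+b))+\Psi(u)$. Condition \eqref{form} follows from \eqref{sub} and $\theta<a$. Put $X=\|z\|^2_{H^1}+\|z_t\|^2$. Then $Q'+X/4\le C$, while interpolation gives $Q\le C(X^\alpha+X^{1/2})\le C(1+X)^\alpha$. Thus
\[
Q'+cQ^{1/\alpha}\le C .
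\]
Since $1/\alpha>1$, this bounds $Q(t)$ for $t\ge\tau/2$, independently of $Q(\tau/4)$. It follows that $\int_t^{t+1}X\le C$ for such $t$. Letting $b\to0$ gives the bounds on $u_t$ and $u_{tt}$ in \eqref{high}, for $t\ge\tau/2$.

Next, the multiplier $Au$ and the inequality $(g_n(u),Au)\ge-\ell\|u\|^2_{H^1}$ give
\[
y'+\|Au\|^2\le C(1+\|u_{tt}\|^2),\qquad y=(Lu,Au).
\]
Here $y$ is equivalent to $\|u\|^2_{H^{1+\alpha}}$, and $y\le C\|Au\|^{2\alpha}$ by interpolation with $H^1$. For $t_0\ge\tau/2$ and $t_0\le t\le t_0+1$, Young's inequality then yields
\[
\frac d{dt}\big((t-t_0)^{1/(1-\alpha)}y\big)\le C(1+\|u_{tt}\|^2).
\]
This bounds $y(t)$ for $t\ge\tau$, and then also $\int_t^{t+1}\|Au\|^2$. So \eqref{high} holds for $u^n$.

\step{Step 5. Passage to the limit.}
By \eqref{diss}, \eqref{high} and the Arzel\`a--Ascoli theorem, along a subsequence
\begin{equation}\label{conv}
u^n\to u\ \text{ in }C([0,T];L^2(B_R)),\qquad u^n_t\to u_t\ \text{ in }C([\tau,T];L^2(B_R))
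\end{equation}
for all $R>0$ and $0<\tau<T$, and $u^n\to u$ almost everywhere. By \eqref{smooth}, on $[\tau,T]\times B_R$ the sequence $g_n(u^n)$ is bounded in $L^\infty$ if $p=\infty$, and in $L^{(p+1)/p}$ otherwise. Hence it converges to $g(u)$ in $L^1$ on these sets, and $u$ solves \eqref{eq} for $t>0$.

By weak lower semicontinuity, Fatou's lemma and the convergence of the data, $u$ satisfies \eqref{diss}--\eqref{high}, \eqref{E0} and \eqref{weak0}, with $\cE$ in place of $\cE_n$ and with $\xi_u(0)=\xi_0$. From now on $e$ is formed with $\Phi$. If $\xi_0\in\cV$, the initial densities of the approximations converge in $L^1$ to $e(0)$. So in that case $u$ also satisfies \eqref{Vbd}, and \eqref{mono} with $t_0=0$.

By \eqref{high}, $\xi_u$ is continuous in $L^2\times L^2$ for $t>0$. By Lemma \ref{L:V}(ii) it is continuous in $\cH$ for $t>0$. As $t\to0$ we have $u(t)\to u_0$ in $L^2$, and $(\nabla u(t),u_t(t))\rightharpoonup(\nabla u_0,u_1)$ weakly in $L^2$ by \eqref{diss} and \eqref{weak0}. Each of the three terms of $\cE$ is lower semicontinuous under this convergence, while $\limsup_{t\to0}\cE(\xi_u(t))\le\cE(\xi_0)$ by \eqref{E0}. So each term converges. It follows that $\xi_u(t)\to\xi_0$ in $H^1\times L^2$ and, by Scheff\'e's lemma, that $\Phi(u(t))\to\Phi(u_0)$ in $L^1$. Thus $u$ is a regular solution.

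\step{Step 6. Arbitrary regular solutions.}
The difference of two regular solutions $u,\tilde u$ solves the equation of Lemma \ref{L:lin} with $V\ge-\ell$ and $|V|\le\Psi(u)+\Psi(\tilde u)$. By \eqref{sub} and \eqref{Qineq}, estimate \eqref{stab} holds with $K=K(M)$ on any interval $[\tau,T]$, $\tau\ge0$, on which both solutions are bounded by $M$ in $\cV$.

Let $u$ be any regular solution and let $t_0>0$. Then $\xi_u(t_0)\in\cV$. The solution constructed from this datum in Step 5 satisfies \eqref{Vbd}, so it coincides with $u(t_0+\cdot)$. Hence $u$ satisfies \eqref{mono} for every $t_0>0$, and $u(t_0+\cdot)$ satisfies \eqref{diss}--\eqref{high}, \eqref{E0} and \eqref{weak0}. Letting $t_0\to0$ and using continuity in $\cH$, we obtain these last estimates for $u$ itself. This proves (i)--(iii). The approximations do not involve $\nu$, so $u$ satisfies \eqref{smooth} for every admissible $\nu$.

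\step{Step 7. Uniqueness for data in $\cV$.}
Let $u$ be any regular solution with $\xi_0\in\cV$. By Step 6 it suffices to show that $\xi_u$ is bounded in $\cV$ near $t=0$. For $t>0$ the equation holds in $H^{-a}$, and we pair it with $\Lambda_\eps^au$. Symmetrization gives $(g(u),\Lambda^a_\eps u)\ge-\ell(u,\Lambda^a_\eps u)$, the integrals being absolutely convergent by \eqref{sub}. Also $(f,\Lambda_\eps^au)\le\|f\|^2+(Au,\Lambda^a_\eps u)$. Therefore
\[
\frac d{dt}\Big((u_t,\Lambda^a_\eps u)+\frac12(Lu,\Lambda^a_\eps u)\Big)\le\|u_t\|^2_{H^\alpha}+\ell\|u\|_{H^1}^2+\|f\|^2 .
\]
The right side is integrable on $(0,1)$ by \eqref{diss}. The expression in parentheses is continuous on $H^1\times L^2$, so we may integrate from $0$ to $t$. Since $u_0$ and $u(t)$ lie in $H^a$, we may then let $\eps\to0$. The expression becomes $\frac12(\|w\|^2-\|u_t\|^2+\|\Lambda^\alpha u\|^2)$, and we conclude that
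\[
\limsup_{t\to0}\|w(t)\|\le\|w(0)\| .
\]
As $w(t)\to w(0)$ in $H^{-1}$, the convergence is strong in $L^2$. Hence $e(t)\to e(0)$ in $L^1$, and we may let $t_0\to0$ in \eqref{mono}. Since $\sup_{x_0}\int\omega_{x_0}e(0)<\infty$, this gives the required bound. Thus $\cV\subset\cU$.

\step{Step 8. Generic uniqueness.}
We use the classical Baire category argument. Let $d_*$ metrize convergence in $C([0,T];L^2(B_R))$ for all $T$ and $R$. Let $Z_j\subset\cH$ be the set of data having two regular solutions at $d_*$-distance at least $1/j$. By Step 6, the argument of Step 5 applies to any sequence of regular solutions whose data converge in $\cH$. A subsequence therefore converges in $d_*$ to a regular solution with the limiting datum. So each $Z_j$ is closed, and $\cU=\cH\setminus\bigcup_jZ_j$ is a $G_\delta$ set. It is dense because it contains $\cV$. This proves (iv).

\step{Step 9. The range $p\le p_\alpha$.}
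Under the hypotheses of (v), $H^a$ embeds in $L^{p+1}$, and convergence in $\cH$ implies convergence of the first components in $L^{p+1}$. Let $u,\tilde u$ be regular solutions with the same datum, and put $U=|u|+|\tilde u|$. The set $\{U(t):0\le t\le T\}$ is compact in $L^{p+1}$. Hence
\[
\delta(\lambda)=\sup_{0\le t\le T}\|U(t)\mathbf 1_{\{U(t)>\lambda\}}\|_{p+1}\to0\qquad(\lambda\to\infty).
\]
By H\"older's inequality, the potential $V$ of Step 6 satisfies
\[
\int|V|\varphi^2\le C(1+\lambda^{p-1})\|\varphi\|^2+C\delta(\lambda)^{p-1}\|L\varphi\|^2 .
\]
For large $\lambda$ this is \eqref{form}, with one constant $K$ on all of $[0,T]$. Apply Lemma \ref{L:lin} on $[\tau,T]$ and let $\tau\to0$ to obtain $u=\tilde u$.
\end{proof}

For $p<p_\alpha$, it is shown in \cite{CDY} that \eqref{stab} holds from $\tau=0$, with constants depending only on the energy. This fails for every $p>p_\alpha$, even when $\tilde u=0$. The proof is a concentration argument in the spirit of \cite{CCT}.

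\begin{prop}\label{P:sharp}
Let $f=0$ and $g(s)=|s|^{p-1}s$ with $p_\alpha<p<\infty$. There are data in $C_c^\infty\times C_c^\infty$ with uniformly bounded energy for which the ratio
\[
\sup_{0\le t\le1}\|\xi_u(t)\|_{\cH_{-\alpha}}\big/\|\xi_u(0)\|_{\cH_{-\alpha}}
\]
is arbitrarily large.
\end{prop}

\begin{proof}
Fix $0\ne\varphi\in C_c^\infty$. For $0<r<1$ put
\[
M=r^{-N/(p+1)},\qquad\lambda=M^{(p-1)/2},\qquad u_0=M\varphi(\cdot/r),\qquad u_1=0 .
\]
The condition $p>p_\alpha$ says that $\lambda r^a\to\infty$ as $r\to0$, and then also $\lambda r\to\infty$. We have $\|u_0\|_{p+1}=\|\varphi\|_{p+1}$ and $\|u_0\|_{H^s}\le C\lambda^{-1}r^{-s}$ for $0\le s\le2$. So the energy is bounded, and \eqref{diss} gives $\|u_t\|+\|u\|_{H^1}+\|u\|_{p+1}\le C$.

The function $U(t,x)=M^{-1}u(t,rx)$ satisfies $\|U(t)-\varphi\|\le C\lambda t$ and $\|U(t)\|_{p+1}\le C$. By interpolation, $U(t)$ is close to $\varphi$ in $L^p(\operatorname{supp}\varphi)$ when $\lambda t$ is small. Hence there are $s_0,c>0$, independent of $r$, such that
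\[
(g(u(t)),u_0)=(g(U(t)),\varphi)\ge c\qquad\text{for }0\le t\le t_r=s_0/\lambda .
\]
On the other hand, $|(u_t,Lu_0)|+|(u,Au_0)|\le C(\lambda r^a)^{-1}\to0$. Pairing the equation with $u_0$ gives $|(u_t(t_r),u_0)|\ge cs_0/(2\lambda)$ for small $r$. Therefore
\[
\|u_t(t_r)\|_{H^{-\alpha}}\ge c'r^\alpha\ge c''\lambda r^a\|u_0\|_{H^\alpha}.\qedhere
\]
\end{proof}

By Theorem \ref{T:wp}, the formula $S^\alpha(t)\xi_0=\xi_u(t)$ defines a semigroup on $\cU$, and $S^\alpha(t)\cU\subset\cV$ for $t>0$.

\section{Global attractor}\label{S3}

Assumption \ref{A} is in force throughout this section. Since uniqueness may fail for some data, we describe the attractor through complete trajectories, as in Ball's theory of generalized semiflows \cite{Ball}. A \emph{bounded complete solution} is a function $u$, defined for $t\in\R$, such that $u(t_0+\cdot)$ is a regular solution for every $t_0\in\R$ and $\sup_t\cE(\xi_u(t))<\infty$. Put
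\[
\cA_\alpha=\{\xi_u(0):\ u\text{ is a bounded complete solution}\}.
\]
By \eqref{diss}, $\cE\le C\|f\|^2$ on $\cA_\alpha$. By \eqref{smooth} and \eqref{high}, $\cA_\alpha$ is then bounded in $\cV\cap\cH_\alpha$. For $0\le s<\alpha$ we measure attraction in the distance
\[
d_s(\xi,\tilde\xi)=d(\xi,\tilde\xi)+\|\xi-\tilde\xi\|_{\cH_s}+\|u-\tilde u\|_{p+1},\qquad\xi=(u,v),\quad\tilde\xi=(\tilde u,\tilde v).
\]

Fix a smooth function $\psi_0$ with $0\le\psi_0\le1$, equal to $0$ on $B_1$ and to $1$ outside $B_2$. For $R\ge1$ put $\psi=\psi_0(\cdot/R)$ and
\[
\cE^R(u,v)=\int\psi^2\Big(\frac12v^2+\frac12|\nabla u|^2+\Phi(u)\Big).
\]

\begin{lem}\label{L:tail}
Every regular solution with $\cE(\xi_0)\le R_0$ satisfies
\[
\cE^R(\xi_u(t))\le Ce^{-\kappa t}\cE^R(\xi_0)+C\|\psi f\|^2+CE_0R^{-\alpha}\qquad(t\ge0,\ R\ge1).
\]
\end{lem}

\begin{proof}
As in Steps 5 and 6, it is enough to prove this for $u=u^n$, with $\Phi_n$ in place of $\Phi$. The commutator $\Lambda^\alpha\psi-\psi\Lambda^\alpha$ has kernel $(\psi(x)-\psi(y))k_\alpha(x-y)$. Since $|\psi(x)-\psi(y)|\le C\min\{1,|x-y|/R\}$ and $\alpha<1$, Schur's test bounds its norm on $L^2$ by $CR^{-\alpha}$. Commuting twice, we get
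\[
\big|(\Lambda^au_t,\psi^2\varphi)-(\Lambda^\alpha(\psi u_t),\Lambda^\alpha(\psi\varphi))\big|\le CR^{-\alpha}\|u_t\|_{H^\alpha}\|\varphi\|_{H^\alpha}.
\]
Use the multiplier $\psi^2(u_t+\eps u)$, and set
\[
Y_R=\int\psi^2\Big(\frac12u_t^2+\frac12|\nabla u|^2+\frac12u^2+G_n(u)+\eps uu_t\Big)+\frac\eps2\|L^{1/2}(\psi u)\|^2 .
\]
The commutator bound and $|\nabla\psi|\le C/R$ give
\begin{align*}
&Y_R'+(1-\eps)\|\psi u_t\|^2+\eps\int\psi^2\big(|\nabla u|^2+u^2+g_n(u)u\big)\\
&\qquad\le(\psi f,\psi u_t+\eps\psi u)+CR^{-\alpha}\big(\|u_t\|^2_{H^\alpha}+\|u\|^2_{H^1}\big).
\end{align*}
For a small fixed $\eps$, \eqref{elem} and $\|L^{1/2}(\psi u)\|\le C\|\psi u\|_{H^1}$ show that
\[
c\,\cE^R(\xi_u)\le Y_R\le C\cE^R(\xi_u)+CR^{-2}\|u\|^2 .
\]
Using \eqref{elem} again, we obtain
\[
Y_R'+\kappa Y_R\le C\|\psi f\|^2+CR^{-\alpha}\big(\|u_t\|^2_{H^\alpha}+\|u\|^2_{H^1}\big).
\]
Gronwall's lemma and \eqref{diss} finish the proof.
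\end{proof}

\begin{lem}\label{L:ac}
Let $u^n$ be regular solutions with $\cE(\xi_{u^n}(0))\le R_0$, and let $t_n\to\infty$. Then a subsequence of $\xi_{u^n}(t_n)$ converges to a point of $\cA_\alpha$, in $d_s$ for every $s\in[0,\alpha)$.
\end{lem}

\begin{proof}
Put $U^n=u^n(t_n+\cdot)$. On $[1-t_n,\infty)$ these functions satisfy the bounds \eqref{smooth} and \eqref{high} with a constant independent of $n$ and of time. As in Step 5, along a subsequence $\xi_{U^n}\to\xi_U$ in $C([-T,T];L^2(B_R)\times L^2(B_R))$ for all $T$ and $R$. The limit $U$ solves \eqref{eq} for $t\in\R$, and $\xi_U$ is bounded in $\cV\cap\cH_\alpha$ and continuous in $\cH$. Thus $\xi_U(0)\in\cA_\alpha$.

By Lemma \ref{L:tail}, $\limsup_n\cE^R(\xi_{U^n}(0))$ tends to $0$ as $R\to\infty$. Hence $\xi_{U^n}(0)\to\xi_U(0)$ in $L^2\times L^2$, and Lemma \ref{L:V}(ii) gives convergence in $d_s$.
\end{proof}

\begin{theorem}\label{T:att}
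Under Assumption \ref{A}, the set $\cA_\alpha$ is nonempty, compact in $\cH$, and bounded in $\cV\cap\cH_\alpha$. It satisfies $S^\alpha(t)\cA_\alpha=\cA_\alpha$ for $t\ge0$. For every $R_0>0$ and $s\in[0,\alpha)$,
\begin{equation}\label{attr}
\lim_{t\to\infty}\ \sup_u\ \inf_{\xi\in\cA_\alpha}d_s(\xi_u(t),\xi)=0,
\end{equation}
where the supremum is over all regular solutions with $\cE(\xi_u(0))\le R_0$.
\end{theorem}

\begin{proof}
Lemma \ref{L:ac} shows that $\cA_\alpha$ is nonempty. If \eqref{attr} failed, there would be $u^n$ and $t_n\to\infty$ such that $\xi_{u^n}(t_n)$ stays at positive $d_s$-distance from $\cA_\alpha$, contrary to the same lemma. Every sequence in $\cA_\alpha$ has the form $\xi_{u^n}(n)$ with $\xi_{u^n}(0)\in\cA_\alpha$, so the lemma also gives compactness. Invariance holds because $\cA_\alpha\subset\cV\subset\cU$ and translates of bounded complete solutions are bounded complete solutions.
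\end{proof}

\begin{rmk}
Lemma \ref{L:tail} also gives continuous dependence in the energy topology. Let $\xi_0^n\to\xi_0$ in $\cH$ with $\xi_0\in\cU$, and let $u^n$ be any regular solutions with data $\xi_0^n$. By Step 8 and uniqueness, \eqref{conv} holds for the whole sequence. Since $\sup_n\cE^R(\xi_0^n)\to0$ as $R\to\infty$, Lemmas \ref{L:tail} and \ref{L:V}(ii) show that $\xi_{u^n}(t)\to S^\alpha(t)\xi_0$ in $\cH$ for every $t\ge0$. In particular, under the hypotheses of Theorem \ref{T:wp}(v), which include $p=p_\alpha$, the maps $S^\alpha(t)$ are continuous on all of $\cH$, and $\cA_\alpha$ is their global attractor in the usual sense.
\end{rmk}

\section{Upper semicontinuity of the global attractors}\label{S4}

\begin{theorem}\label{T:usc}
Let Assumption \ref{A} hold with $\alpha=\alpha_0\in(1/2,1)$. Then it holds for all $\alpha$ near $\alpha_0$, and for every $s\in[0,\alpha_0)$,
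\[
\lim_{\alpha\to\alpha_0}\ \sup_{\xi\in\cA_\alpha}\ \inf_{\tilde\xi\in\cA_{\alpha_0}}d_s(\xi,\tilde\xi)=0 .
\]
In particular, if $q>N/2$, this holds at every $\alpha_0\in(1/2,1)$ with no restriction on the growth of $g$.
\end{theorem}

\begin{proof}
Condition \eqref{pq} and the conditions relating $\nu$, $\theta$ and $\gamma$ to $\alpha$ are strict inequalities. So one choice of these parameters serves for all $\alpha$ in a compact neighbourhood $J\subset(1/2,1)$ of $\alpha_0$. On $J$ the numbers
\[
\sigma,\quad1-\sigma,\quad a-\sigma,\quad a-\theta,\quad N-a-\beta,\quad\gamma+2\sigma-\beta,\quad a+\tfrac{2a}{p-1}-\nu
\]
stay away from zero. The constants $c_{N,s}$, $c'$ and $c''$ in the kernels and in Lemma \ref{L:weight} are positive and continuous in $s$. Hence the estimates of Lemma \ref{L:V}, Theorem \ref{T:wp}(i)--(ii) and Lemma \ref{L:tail} are uniform for $\alpha\in J$.

Let $\alpha_n\in J$ with $\alpha_n\to\alpha_0$, and let $\xi^n\in\cA_{\alpha_n}$. It suffices to find a subsequence of $\xi^n$ that converges in $d_s$ to a point of $\cA_{\alpha_0}$. Let $U^n$ be a bounded complete solution, with index $\alpha_n$, such that $\xi_{U^n}(0)=\xi^n$. Uniformly in $n$ and $t\in\R$,
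\begin{equation}\label{unif}
[U^n(t)]+[\Lambda^{2\alpha_n}U^n(t)]+[U^n_t(t)]+\|\xi_{U^n}(t)\|_{\cH_{\alpha_n}}+\int_t^{t+1}\|U^n_{tt}\|^2\le C .
\end{equation}
Apply Lemma \ref{L:tail} from an initial time tending to $-\infty$. This gives
\[
\cE^R(\xi_{U^n}(t))\le C\|\psi f\|^2+CR^{-1/2}.
\]
By the Arzel\`a--Ascoli theorem, along a subsequence $\xi_{U^n}\to\xi_U$ in $C([-T,T];L^2\times L^2)$ for every $T$. By \eqref{unif} and interpolation, the convergence holds in $C([-T,T];\cH_{s'})$ for every $s'\in[0,\alpha_0)$.

For $\varphi\in C_c^\infty$ we have $\Lambda^{2\alpha_n}\varphi\to\Lambda^{2\alpha_0}\varphi$ in $L^2$. So the damping term passes to the limit in distributions, and the nonlinear term does so as in Step 5. Thus $U$ solves \eqref{eq} with index $\alpha_0$. For the same reason $\Lambda^{2\alpha_n}U^n(t)\rightharpoonup\Lambda^{2\alpha_0}U(t)$ weakly in $L^2$. By lower semicontinuity, $\xi_U$ is bounded in the space $\cV$ of index $\alpha_0$.

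Since $\theta<1+\alpha_0$, estimate \eqref{PhiLip} shows that $\xi_U$ is continuous in $\cH$ and that $\xi^n\to\xi_U(0)$ in $\cH$. In particular $\xi_U(0)\in\cA_{\alpha_0}$. Finally, the uniform bounds \eqref{LP1} and \eqref{LP2} give $U^n(0)\to U(0)$ in $L^{p+1}$, as in Lemma \ref{L:V}(ii). Hence $d_s(\xi^n,\xi_U(0))\to0$.
\end{proof}

\begin{rmk}
If $\inf g'>-1$, as in \cite{CDY}, then $s+g(s)$ is strictly increasing and there is only one equilibrium. Since $\cE(u,v)-\frac\ell2\|u\|^2-(f,u)$ is a strict Lyapunov function, $\cA_\alpha$ is then a single point, independent of $\alpha$.

Assumption \ref{A} also covers attractors that are not points. Take a globally Lipschitz $g$ satisfying Assumption \ref{A}(i) with $g'(1)<-1$. Let $\phi\in C_c^\infty$ equal $1$ on a large ball, and put $f=A\phi+g(\phi)$. Then $\phi$ is a critical point of the functional $\frac12\|u\|^2_{H^1}+\int G(u)-(f,u)$. It is not a minimizer, because the second variation at $\phi$ is negative on a suitable function supported in that ball. The functional is coercive and weakly lower semicontinuous on $H^1$, so it attains its minimum at a second equilibrium. By elliptic regularity both equilibria are bounded and give points of $\cV$. They therefore remain on the attractor when $g$ is altered for large $|s|$ so as to grow as fast as one wishes.
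\end{rmk}

\begin{thebibliography}{99}
\footnotesize

\bibitem{Ball} J. M. Ball, Continuity properties and global attractors of generalized semiflows and the Navier--Stokes equations, J. Nonlinear Sci. 7 (1997) 475--502.

\bibitem{CGV} M. C. Caputo, T. Goudon, A. F. Vasseur, Solutions of the 4-species quadratic reaction-diffusion system are bounded and $C^\infty$-smooth, in any space dimension, Anal. PDE 12 (2019) 1773--1804.

\bibitem{CDY} Q. Chen, P. Ding, Z. Yang, Global attractors and their upper semicontinuity for a structural damped wave equation with supercritical nonlinearity on $\R^N$, arXiv:1905.06778.

\bibitem{CCT} M. Christ, J. Colliander, T. Tao, Ill-posedness for nonlinear Schr\"odinger and wave equations, arXiv:math/0311048.

\bibitem{Ch} I. Chueshov, Long-time dynamics of Kirchhoff wave models with strong nonlinear damping, J. Differential Equations 252 (2012) 1229--1262.

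\bibitem{CC} A. C\'ordoba, D. C\'ordoba, A maximum principle applied to quasi-geostrophic equations, Comm. Math. Phys. 249 (2004) 511--528.

\bibitem{FMT} K. Fellner, J. Morgan, B. Q. Tang, Global classical solutions to quadratic systems with mass control in arbitrary dimensions, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37 (2020) 281--307.

\bibitem{KZ} V. Kalantarov, S. Zelik, Finite-dimensional attractors for the quasi-linear strongly-damped wave equation, J. Differential Equations 247 (2009) 1120--1155.

\bibitem{KZ2} V. Kalantarov, S. Zelik, A note on a strongly damped wave equation with fast growing nonlinearities, J. Math. Phys. 56 (2015) 011501.

\bibitem{Kh} A. Khanmamedov, Strongly damped wave equation with exponential nonlinearities, arXiv:1212.2180.

\bibitem{Lieb} E. H. Lieb, Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities, Ann. of Math. 118 (1983) 349--374.

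\bibitem{SZ} A. Savostianov, S. Zelik, Smooth attractors for the quintic wave equations with fractional damping, Asymptot. Anal. 87 (2014) 191--221.

\bibitem{SZ2} A. Savostianov, S. Zelik, Recent progress in attractors for quintic wave equations, Math. Bohem. 139 (2014) 657--665.

\bibitem{St} W. A. Strauss, On weak solutions of semi-linear hyperbolic equations, An. Acad. Brasil. Ci\^enc. 42 (1970) 645--651.

\bibitem{Str} M. Struwe, On the evolution of harmonic maps in higher dimensions, J. Differential Geom. 28 (1988) 485--502.

\bibitem{Wang} B. Wang, Attractors for reaction-diffusion equations in unbounded domains, Phys. D 128 (1999) 41--52.

\bibitem{Webb} G. F. Webb, Existence and asymptotic behavior for a strongly damped nonlinear wave equation, Canad. J. Math. 32 (1980) 631--643.

\bibitem{YDL} Z. Yang, P. Ding, L. Li, Longtime dynamics of the Kirchhoff equations with fractional damping and supercritical nonlinearity, J. Math. Anal. Appl. 442 (2016) 485--510.

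\end{thebibliography}
\end{document}
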